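\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LieL}{\mathfrak{l}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}

\title[Cartan geometries and algebraic dimension]{Cartan geometries with rational curves and large algebraic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(M\) be a compact complex manifold of dimension \(n\ge3\), not assumed K\"ahler, which has a holomorphic Cartan geometry modelled on a flag variety and contains an ample rational curve.
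We prove that if the algebraic dimension of \(M\) is at least \(n-2\), then \(M\) is the quotient of a dense open subset of the model by a virtually abelian group, of one of four types.
For projective connections we list the manifolds.
This extends Kato's classification of quotients of large domains in \(\PP^3\) to all dimensions, and turns its uniformization hypothesis into a conclusion.
The bound \(n-2\) cannot be lowered.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Quotients of large domains}

The \emph{algebraic dimension} \(a(M)\) of a compact connected complex manifold \(M\) is the transcendence degree of its field of meromorphic functions.
A rational curve \(c\colon\PP^1\to M\) is called \emph{ample} when \(c^*TM\) is an ample vector bundle.
A domain in projective space is \emph{large} if it contains a line.

The only compact K\"ahler manifolds with a holomorphic projective connection and a rational curve are the projective spaces \cite{BM}.
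Outside K\"ahler geometry there are many others.
They include the compact quotients of large domains, and also the twistor spaces of all compact oriented conformally flat \(4\)-manifolds, whose developing maps are often far from injective.
Any classification therefore needs a further hypothesis.
Kato \cite{Kato2010,Kato2011} classified the compact quotients of large domains in \(\PP^3\) that have positive algebraic dimension.
His work leaves three questions.
Must a threefold with a projective connection, a rational curve and a nonconstant meromorphic function be the quotient of a domain?
What is the classification in higher dimensions?
What happens for other geometries, such as conformal structures?
To our knowledge these have been open.
We answer the first, and we answer the other two for \(a(M)\ge\dim M-2\), which for threefolds is Kato's condition.

\subsection{The main theorem}

A \emph{flag variety} is a quotient \(X=G/P\) of a connected complex semisimple group, acting effectively, by a parabolic subgroup.
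The following theorem is proved in section~\ref{section:main}.

\begin{theorem}\label{theorem:main}
Let \(M\) be a compact connected complex manifold of dimension \(n\ge3\) with a holomorphic Cartan geometry modelled on a flag variety \(X=G/P\).
Suppose that \(M\) contains an ample rational curve, or that \(P\) is maximal and \(M\) contains a rational curve.
Suppose that \(a(M)\ge n-2\).

Then \(M\), with its geometry, is the quotient \(\Gamma\backslash\Omega\) of a simply connected open set \(\Omega\subset X\) by a virtually abelian group \(\Gamma\subset G\).
The set \(\Omega\) contains a nonempty Zariski open set and meets every hypersurface.
After replacing \(\Gamma\) by a subgroup of finite index, one of the following holds.
\begin{enumerate}
\item\label{item:model}
\(\Gamma=1\) and \(\Omega=X\).
\item\label{item:Hopf}
\emph{Hopf type:} \(\Gamma\cong\Z\), and \(X\setminus\Omega\) is the union of two disjoint algebraic subsets \(\Lambda_+,\Lambda_-\).
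The positive powers of a generator move each point of \(\Omega\) toward \(\Lambda_+\), and the negative powers move it toward \(\Lambda_-\).
\item\label{item:toric}
\emph{Toric type:} \(\Gamma\cong\Z^2\) is cocompact in an algebraic torus \((\C^*)^2\subset G\), which acts on \(\Omega\) properly with compact quotient.
\item\label{item:Blanchard}
\emph{Blanchard type:} \(\Gamma\cong\Z^4\) is unipotent, and \(\Gamma\backslash\Omega\) is the total space of a smooth family of \(2\)-dimensional complex tori.
If \(P\) is maximal, then \(X=\PP^3\) and \(\Omega\) is the complement of a line.
\end{enumerate}
\end{theorem}

\subsection{Projective connections and conformal structures}

Section~\ref{section:corollaries} derives two explicit classifications.

\begin{corollary}\label{corollary:projective}
Up to finite unramified covering, the compact connected complex manifolds of dimension \(n\ge3\) with a holomorphic projective connection, a rational curve and algebraic dimension at least \(n-2\) are precisely the following.
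\begin{enumerate}
\item
\(\PP^n\).
\item
The quotients of \(\PP^n\setminus(\PP V_+\cup\PP V_-)\) by the powers of a linear map \(\gamma\).
Here \(\C^{n+1}=V_+\oplus V_-\) is a \(\gamma\)-invariant splitting with \(\dim V_\pm\ge2\), every eigenvalue on \(V_+\) is larger in modulus than every eigenvalue on \(V_-\), and the Zariski closure of \(\gamma^{\Z}\) in \(\mathrm{PGL}_{n+1}\) has dimension at most \(2\).
\item
For \(n\ge4\), the quotients \(\Gamma\backslash\Omega\), where \(\Omega\) is the complement of a union of coordinate subspaces of codimension at least \(2\), a \(2\)-dimensional diagonal torus acts on \(\Omega\) properly with compact quotient, and \(\Gamma\cong\Z^2\) is a lattice in that torus.
\item
For \(n=3\), the quotients of \(\PP^3\setminus\PP^1\) by the matrices
\(\left(\begin{smallmatrix}I&A\\0&I\end{smallmatrix}\right)\),
where \(A\) runs through a lattice in a real \(4\)-dimensional space of complex \(2\times2\) matrices whose nonzero elements are invertible.
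\end{enumerate}
\end{corollary}

\begin{corollary}\label{corollary:conformal}
Let \(M\) be a compact connected complex threefold with a holomorphic conformal structure, a rational curve and a nonconstant meromorphic function.
Then \(M\) is the quadric \(Q^3\), or is finitely covered by the quotient of the complement of two disjoint lines in \(Q^3\) by an infinite cyclic group.
\end{corollary}

Section~\ref{section:examples} shows that all of these types occur.
It also gives, for each odd \(n\ge3\), examples with \(a(M)=n-3\) whose fundamental group is free and nonabelian.
So the theorem is false for smaller algebraic dimension.
We do not classify the manifolds in that range.

\section{Definitions}

\subsection{Flat geometries}

See \cite{Sharpe} for Cartan geometries.
A \emph{projective connection} is a Cartan geometry modelled on \((\PP^n,\mathrm{PGL}_{n+1})\).
A holomorphic conformal structure on a threefold determines a Cartan geometry modelled on \((Q^3,\mathrm{SO}_5)\).
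We use the following result of Biswas and McKay.

\begin{lemma}[{\cite[\S4]{BM}}]\label{lemma:flat}
A holomorphic Cartan geometry modelled on \(G/P\), on a connected complex manifold, is flat in each of these cases:
\begin{enumerate}
\item the manifold contains an ample rational curve;
\item the manifold contains a rational curve, and the Lie algebra of \(P\) is a maximal proper subalgebra of that of \(G\).
\end{enumerate}
\end{lemma}

\subsection{Development}

Until the end of section~\ref{section:main}, \(M\) satisfies the hypotheses of Theorem~\ref{theorem:main}.
The bound on \(a(M)\) is not used before section~\ref{section:group}.
Write \(\pi=\pi_1(M)\), and let \(\wt M\) be the universal cover.
By Lemma~\ref{lemma:flat} there is a local biholomorphism
\[
\delta\colon\wt M\to X,
\]
the \emph{developing map}, equivariant under a \emph{holonomy} morphism \(\pi\to G\).
Let \(\Gamma\) be the image of \(\pi\), and \(L\) the Zariski closure of \(\Gamma\).
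Passing to a finite unramified cover of \(M\) changes neither \(\delta\) nor \(a(M)\), so we assume that \(L\) is connected.

A statement holds at a \emph{general} point of a variety if it holds off a proper subvariety, and at a \emph{very general} point if it holds off countably many.

\section{Moving a rational curve}

Rational curves in \(M\) lift to \(\wt M\).
Since \(\delta\) is a local biholomorphism, any holomorphic map \(\PP^1\to X\) close enough to one that lifts through \(\delta\) also lifts.

\begin{lemma}\label{lemma:curve}
There is an ample embedded rational curve \(c\colon\PP^1\to X\) which lifts to \(\wt M\), such that \((c(0),c(\infty))\) lies in the open \(G\)-orbit of \(X\times X\).
\end{lemma}

\begin{proof}
First we find an ample curve that lifts.
This is immediate if \(M\) contains an ample curve.
Otherwise \(P\) is maximal, and some rational curve of \(X\) lifts.
Take also an ample rational curve in \(X\).
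After composing both with covers of \(\PP^1\), they have the same degree.
The space of maps \(\PP^1\to X\) of a given degree is irreducible \cite{Thomsen}, so arbitrarily small deformations of the first curve are ample.

A general deformation of an ample curve sends \((0,\infty)\) to a general point of \(X\times X\), and is an embedding because \(n\ge3\) \cite[II.3]{Kollar}.
\end{proof}

\begin{lemma}\label{lemma:loops}
For every nonempty Zariski open set \(W\subset X\), the morphism \(\pi_1(\delta^{-1}W)\to\pi_1(W)\) is onto.
\end{lemma}

\begin{proof}
The set \(\delta^{-1}W\) is connected, being the complement of a proper analytic subset.
Let \(\wt G\) be the universal cover of \(G\), and let
\[
I=\{(g,t)\in\wt G\times\PP^1 \mid gc(t)\in W\}.
\]
The map \(I\to W\) is a fiber bundle.
Its fibers are connected, since parabolic subgroups are.
So \(\pi_1(I)\to\pi_1(W)\) is onto.

Nori's lemma \cite[Lemma 1.5]{Nori} concerns a dominant morphism \(I\to J\) of smooth connected varieties with connected general fiber \(F\).
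It says that \(\pi_1(F)\to\pi_1(I)\to\pi_1(J)\to1\) is exact if, off a subset of codimension \(2\) in \(J\), every fiber has a smooth point.
It applies to the smooth morphism \(I\to\wt G\).
Indeed, an empty fiber forces both \(gc(0)\) and \(gc(\infty)\) to lie outside \(W\), which by Lemma~\ref{lemma:curve} happens in codimension at least \(2\).
So for general \(g\), the loops in \(gc(\PP^1)\cap W\) generate \(\pi_1(W)\).
Take such a \(g\) near the identity; then \(gc\) lifts to \(\wt M\).
\end{proof}

\begin{lemma}\label{lemma:functions}
Every meromorphic function on \(\wt M\) is the pullback of a rational function on \(X\).
If it is not constant, then it is not holomorphic, and it takes all but finitely many values on \(\delta^{-1}W\), for every nonempty Zariski open set \(W\).
\end{lemma}

\begin{proof}
Let \(C\subset\wt M\) be the lift of the curve \(c\), with ample normal bundle \(\nu\).
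Take a line bundle \(\mathcal L\) on \(\wt M\), of degree \(e\) on \(C\).
Filtering sections by their order of vanishing along \(C\) gives
\[
h^0(\wt M,\mathcal L^k)\le\sum_{0\le j\le ek}h^0\bigl(C,\mathcal L^k\otimes\operatorname{Sym}^j\nu^*\bigr)=O(k^n).
\]
Any \(n+1\) meromorphic functions are ratios of sections of one line bundle, with a common denominator.
By counting monomials, they are algebraically dependent.
So a meromorphic function \(\varphi\) is algebraic over \(\C(X)\).
Its minimal polynomial defines a connected finite unramified cover of some Zariski open set \(W\), and \(\varphi\) lifts the map \(\delta^{-1}W\to W\) to that cover.
By Lemma~\ref{lemma:loops} the cover has degree one, so \(\varphi\) is rational.

A nonconstant rational function is nonconstant on \(gc\) for general \(g\) near the identity.
These curves lift, and the remaining claims follow.
\end{proof}

Hence the field of meromorphic functions of \(M\) is \(\C(X)^L\).
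By Rosenlicht's theorem,
\begin{equation}\label{equation:a}
a(M)=n-d,
\end{equation}
where \(d\) is the dimension of a general \(L\)-orbit in \(X\).

\section{The algebraic reduction}\label{section:reduction}

Choose a smooth projective variety \(B\) with function field \(\C(X)^L\).
It is unirational, so \(H^1(B,\OO)=0\).
Let \(X''\) be the normalized graph of the rational map from \(X\) to \(B\).
By flattening, we can choose \(B\) so that all fibers of \(X''\to B\) have dimension \(d\).
By Rosenlicht's theorem, equivariant resolution and generic smoothness, there are an \(L\)-equivariant resolution \(X'\to X''\), an invariant divisor \(D\subset X'\) with simple normal crossings, and a dense Zariski open set \(B^\circ\subset B\) with these properties:
\begin{enumerate}
\item \(X'\) and all strata of \(D\) are smooth over \(B^\circ\);
\item for \(b\in B^\circ\), the fiber \(S_b\subset X'\) is connected, and \(O_b=S_b\setminus D\) is a single \(L\)-orbit;
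\item the union \(W\) of these orbits maps isomorphically to an open subset of \(X\).
\end{enumerate}
Set
\[
\wt M'=\wt M\times_XX',\qquad M'=\pi\backslash\wt M',
\]
and define \(\wt M''\) and \(M''\) in the same way from \(X''\).
Then \(M'\) is a compact manifold, \(M''\) is a compact normal space, and both are modifications of \(M\).
The map \(X'\to B\) induces a surjection \(f\colon M'\to B\).
For \(b\in B^\circ\) write \(Y_b=f^{-1}(b)\), and let \(\wt Y_b\) be its preimage in \(\wt M'\).
The map \(\wt Y_b\to S_b\) is a local biholomorphism, and \(\wt O_b=\delta^{-1}O_b\) is dense in \(\wt Y_b\).

\begin{lemma}\label{lemma:fibers}
For \(b\in B^\circ\), the manifolds \(\wt O_b\) and \(\wt Y_b\) are connected.
The morphisms \(\pi_1(\wt O_b)\to\pi_1(O_b)\) and \(\pi_1(Y_b)\to\pi\) are onto.
\end{lemma}

\begin{proof}
Apply Ehresmann's theorem to \(X'\) and \(M'\), with their normal crossing divisors.
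It shows that \(W\) and \(\pi\backslash\delta^{-1}W\) are fiber bundles over \(B^\circ\), and therefore so is \(\delta^{-1}W\).
Their homotopy sequences form a commutative diagram
\[
\begin{array}{ccccccc}
\pi_2(B^\circ)&\to&\pi_1(\wt O_b)&\to&\pi_1(\delta^{-1}W)&\to&\pi_1(B^\circ)\\
\|&&\downarrow&&\downarrow&&\|\\
\pi_2(B^\circ)&\to&\pi_1(O_b)&\to&\pi_1(W)&\to&\pi_1(B^\circ).
\end{array}
\]
The last arrow of the lower row is onto, since \(O_b\) is connected.
The third vertical arrow is onto by Lemma~\ref{lemma:loops}.
So the last arrow of the upper row is onto, and \(\wt O_b\) is connected.
A diagram chase shows that the second vertical arrow is onto.
Finally, \(\wt Y_b\) is a connected cover of \(Y_b\) with deck group \(\pi\).
\end{proof}

\begin{lemma}\label{lemma:forms}
For very general \(b\), the manifold \(Y_b\) has Kodaira dimension at most \(0\), and has no holomorphic map onto a curve of genus at least \(2\).
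\end{lemma}

\begin{proof}
Let \(\mathcal V\) be \(\Omega^1_{M'/B}\) or a positive power of \(K_{M'/B}\).
Choose rational sections \(s_1,\dots,s_N\) of the coherent sheaf \(f_*\mathcal V\) which give a basis of \(H^0(Y_b,\mathcal V)\) for general \(b\).
Every meromorphic function on \(M'\) comes from \(B\), so the \(s_i\) are linearly independent over the meromorphic functions of \(M'\).
Hence their values at a general point of a general fiber are linearly independent.
So every plurigenus of a very general \(Y_b\) is at most \(1\), and no two linearly independent holomorphic \(1\)-forms on it are pointwise proportional.
\end{proof}

The next lemma is a form of Hirzebruch's proportionality principle.
It lets us avoid the surfaces of class VII with \(b_2>0\).

\begin{lemma}\label{lemma:proportional}
If \(d=2\), the topological Euler characteristics satisfy
\[
e(Y_b)=e(S_b)\,\chi(\OO_{Y_b}).
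\]
In particular, if \(Y_b\) is of class VII then \(b_2(Y_b)=0\).
\end{lemma}

\begin{proof}
The surface \(S_b\) is rational, because a connected linear algebraic group has a dense orbit in it.
Let \(E\to BL\) be the bundle with fiber \(S_b\) over the classifying space of \(L\).
Fiber and base have real cohomology only in even degrees.
By the Leray--Hirsch theorem, the kernel of \(H^*(E,\R)\to H^*(S_b,\R)\) is the ideal generated by \(H^{>0}(BL,\R)\).
By Noether's formula, this kernel contains the class
\[
c_2-\tfrac1{12}e(S_b)\,(c_1^2+c_2)
\]
of the vertical tangent bundle.

The equivariant local biholomorphism \(\wt Y_b\to S_b\) gives a map \(Y_b\to E\) which pulls the vertical tangent bundle back to \(TY_b\).
The composition \(Y_b\to BL\) classifies a flat bundle.
By Chern--Weil theory for the reductive quotient of \(L\), it kills \(H^{>0}(BL,\R)\).
So the displayed class vanishes on \(Y_b\), which is the formula.
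A surface of class VII has \(\chi(\OO)=0\) and \(e=b_2\).
\end{proof}

\section{Periods of functions on the fibers}

Let \(\rho\) be an action of \(\pi\) on \(\C\) by affine maps.
Call a function \(w\) \emph{\(\rho\)-equivariant} if \(w\circ\gamma=\rho(\gamma)\circ w\) for all \(\gamma\in\pi\).
We regard a morphism \(\lambda\colon\pi\to\C\) as an action by translations.

\begin{lemma}\label{lemma:spread}
Suppose that \(\wt Y_b\) carries a \(\rho\)-equivariant holomorphic function for a Zariski dense set of \(b\).
Then \(\wt M'\) carries a \(\rho\)-equivariant meromorphic function which is holomorphic over a dense Zariski open subset of \(B\).
\end{lemma}

\begin{proof}
Write \(\rho(\gamma)w=\chi(\gamma)w+\kappa(\gamma)\).
The linear action \((w,s)\mapsto(\chi w+\kappa s,s)\) defines a flat vector bundle \(\mathcal E\) on \(M'\), with a morphism \(s\colon\mathcal E\to\OO\).
Equivariant functions are the sections with \(s=1\).
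Over a dense Zariski open set, \(f_*\mathcal E\) is locally free and commutes with base change.
So \(s\colon f_*\mathcal E\to\OO_B\) is not zero, and \(f_*\mathcal E\) has a rational section with \(s=1\).
\end{proof}

\begin{proposition}\label{proposition:periods}
Let \(\lambda\colon\pi\to\C\) be a morphism.
If \(\wt Y_b\) carries a \(\lambda\)-equivariant holomorphic function for a Zariski dense set of \(b\), then \(\lambda=0\).
\end{proposition}

\begin{proof}
Take the function \(w\) of Lemma~\ref{lemma:spread}, and view it on the normal space \(\wt M''\).
We will remove its poles by subtracting a function from \(B\).

Fix a point of \(\wt M''\).
The fibers over \(B\) have dimension \(d\).
So \(d\) suitable local functions cut out an analytic set \(\Sigma\) through the point which is a finite branched cover of a small ball \(B_1\subset B\).
Let \(\varphi\) be the meromorphic function on \(B_1\) obtained by averaging \(w\) over the fibers of \(\Sigma\).
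We claim that \(v=w-\varphi\) is holomorphic on the whole preimage of \(B_1\).

If not, \(v\) has a pole along a divisor.
By equidimensionality this divisor lies over a hypersurface of \(B_1\).
Work near a general point of that hypersurface, where it has equation \(t=0\).
Let \(k/m>0\) be the largest value of \(-\operatorname{ord}(v)/\operatorname{ord}(t)\) on the prime divisors over \(t=0\).
The maximum exists because the poles of \(v\) are \(\pi\)-invariant and \(M''\to B\) is proper.
Make the base change \(t=s^m\) and normalize.
Then \(u=s^kv\) is holomorphic, is not identically zero on \(\{s=0\}\), and satisfies
\[
u\circ\gamma=u+s^k\lambda(\gamma).
\]
Over each point with \(s=0\), the function \(u\) therefore descends to the fiber of the normalized base change of \(M''\).
That fiber is compact.
It is also connected, by Stein factorization, since the general fiber is connected.
So \(u\) is constant on it.
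The average of \(u\) over the nearby general fibers of \(\Sigma\) is zero, so by continuity the constant is zero.
Thus \(u\) vanishes on \(\{s=0\}\), a contradiction.
This proves the claim.

Cover \(B\) by such balls \(B_i\), with functions \(\varphi_i\).
By the claim, the differences \(\varphi_i-\varphi_j\) are holomorphic.
Since \(H^1(B,\OO)=0\), there is a meromorphic function \(\psi\) on \(B\) with every \(\psi-\varphi_i\) holomorphic.
Then \(w-\psi\) is holomorphic on \(\wt M''\), hence on \(\wt M\).
It is constant by Lemma~\ref{lemma:functions}.
As it is \(\lambda\)-equivariant, \(\lambda=0\).
\end{proof}

\begin{corollary}\label{corollary:elliptic}
For very general \(b\), there is no holomorphic function on \(\wt Y_b\) on which a finite index subgroup of \(\pi\) acts by the translations of a rank \(2\) lattice in \(\C\).
\end{corollary}

\begin{proof}
There are countably many pairs consisting of a finite index subgroup of \(\pi\) and a morphism from it onto \(\Z^2\).
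If the statement fails, one such pair occurs for a Zariski dense set of \(b\).
Replacing \(M\) by a finite cover, we can assume that the subgroup is \(\pi\).

Let \(H=\Hom(\Z^2,\C)\subset H^1(M',\C)\), and consider
\[
H\otimes\OO_B\to R^1f_*\OO_{M'}.
\]
Over a dense Zariski open set, this is a map of vector bundles of constant rank which commutes with base change.
Its kernel at \(b\) consists of the \(\lambda\in H\) for which \(\wt Y_b\) has a \(\lambda\)-equivariant holomorphic function \(w\).
So the kernel is not zero.
It contains no real \(\lambda\ne0\): for real \(\lambda\), the function \(\im w\) descends to a pluriharmonic function on the compact manifold \(Y_b\), so \(w\) is constant.
Hence the kernel is a line.
It defines a rational map from \(B\) to \(\PP H\cong\PP^1\) which omits the real points on a Zariski open set.
This map is constant, contradicting Proposition~\ref{proposition:periods}.
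\end{proof}

\section{The fundamental group is virtually abelian}\label{section:group}

From now on we use \(a(M)\ge n-2\), which by \eqref{equation:a} means \(d\le2\).
We need three facts about compact complex surfaces; see \cite{BHPV}.

First, a surface of Kodaira dimension \(-\infty\) is rational, birationally ruled, or of class VII.
A surface of Kodaira dimension \(0\) has virtually abelian fundamental group, unless its minimal model is a Kodaira surface.
A surface of class VII with \(b_2=0\) is a Hopf surface or an Inoue surface, by work of Kodaira, Inoue, Bogomolov and Teleman \cite{Inoue,Teleman}.
Hopf surfaces have virtually cyclic fundamental group.

Second, the universal cover of a Kodaira surface is \(\C^2\), and the fundamental group acts on the first coordinate by Euclidean motions.
A subgroup \(\Delta\) of finite index acts on it by the translations of a lattice.
The kernel of this action of \(\Delta\) is the center of \(\Delta\), and \([\Delta,\Delta]\) is infinite cyclic.

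Third, the universal cover of an Inoue surface is \(\HH\times\C\), where \(\HH\) is the upper half plane \cite{Inoue}.
Its fundamental group is generated by a map
\[
\gamma_0(\zeta,z)=(\alpha\zeta,\beta z+\tau)
\]
and a normal subgroup \(\Delta\) of maps
\[
(\zeta,z)\mapsto(\zeta+p,\ z+q\zeta+q'),\qquad p\in\R.
\]
Here \(\alpha>1\) is an algebraic number, and \(\beta\) is either nonreal or \(\pm1\).
The group \(\Delta\) acts cocompactly on each hypersurface \(\im\zeta=\text{constant}\), and has finite image in the first homology of the surface.
The numbers \(p\) form a finitely generated dense subgroup \(A\subset\R\), whose span over \(\Q\) is a \(1\)-dimensional vector space over \(\Q(\alpha)\).
Either \(\Delta\cong A\), or \(\Delta\) is a lattice in the \(3\)-dimensional Heisenberg group and the kernel of \(\Delta\to A\) is its center.

\begin{proposition}\label{proposition:abelian}
The group \(\pi\) is virtually abelian.
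\end{proposition}

\begin{proof}
Suppose not, and take \(b\) very general.
By Lemma~\ref{lemma:fibers}, \(\pi=\pi_1(Y_b)/R\) for a normal subgroup \(R\).
By Lemmas~\ref{lemma:forms} and~\ref{lemma:proportional} and the first fact, \(d=2\), and \(Y_b\) either is bimeromorphic to a Kodaira surface or is an Inoue surface.

Consider the Kodaira case.
Suppose that \(R\) acts nontrivially on the first coordinate.
Taking a commutator with a translation if necessary, and then a power, we find a noncentral element of \(\Delta\) in \(R\).
Then \(R\) meets \([\Delta,\Delta]\) nontrivially.
So the image of \(\Delta\) in \(\pi\) is finitely generated with finite commutator subgroup, and is thus virtually abelian, contrary to our assumption.
Hence \(R\) acts trivially on the first coordinate, which descends to \(\wt Y_b\).
This contradicts Corollary~\ref{corollary:elliptic}.

So \(Y_b\) is an Inoue surface for every very general \(b\).
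Suppose that \(R\) acts nontrivially on \(\HH\).
Being normal, it contains an element that acts as a nonzero translation.
The image of \(R\cap\Delta\) in \(A\) is stable under \(\alpha\), so has finite index.
Taking commutators in the Heisenberg case, we see that \(R\cap\Delta\) has finite index in \(\Delta\).
Then \(\pi\) is virtually cyclic, again contrary to our assumption.

Therefore \(\zeta\) descends to \(\wt Y_b\), where it is equivariant for an action \(\rho_b\) of \(\pi\) by real affine maps.
After rescaling \(\zeta\), these maps have algebraic coefficients.
There are countably many such actions, so one of them, say \(\rho(\gamma)w=\chi(\gamma)w+\kappa(\gamma)\), occurs for a Zariski dense set of \(b\).
Its linear part \(\chi\) is positive and nontrivial, and \(\rho(\pi)\) contains a nonzero translation.
Let \(w\) be the function on \(\wt M'\) given by Lemma~\ref{lemma:spread}.
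It is nonconstant on each fiber on which it is holomorphic.

Pull \(w\) back to the universal cover \(\HH\times\C\) of any very general fiber.
The character \(\chi\) is trivial on \(\Delta\), so \(\chi(\gamma_0)\ne1\) and \(\partial w/\partial z\) is \(\Delta\)-invariant.
This derivative is bounded on each hypersurface \(\im\zeta=\text{constant}\), so is independent of \(z\) by Liouville's theorem.
It is then periodic under the dense group \(A\), so constant.
Equivariance under \(\gamma_0\) gives
\[
\beta\,\frac{\partial w}{\partial z}=\chi(\gamma_0)\frac{\partial w}{\partial z},
\]
and \(\beta\ne\chi(\gamma_0)\), so the constant is zero.
Now \(dw/d\zeta\) is periodic under \(A\), so \(w=u\zeta+v\) for constants \(u\ne0\) and \(v\).
Since \(\rho\) is real, equivariance under \(\Delta\) makes \(u\) real, and equivariance under \(\gamma_0\) makes \(v\) real.
So \(w\) takes no real value on a very general fiber.

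But by Lemma~\ref{lemma:functions}, \(w\) takes a real value on some fiber over the open subset of \(B^\circ\) where it is holomorphic.
Being nonconstant on that fiber, it takes the same value on all nearby fibers, and some of these are very general.
This is a contradiction.
\end{proof}

We pass to a finite cover so that \(\pi\cong\Z^r\).
The group \(L\) is now commutative.

\section{The developing map is injective}

\begin{proposition}\label{proposition:injective}
The map \(\delta\) is injective.
Its image \(\Omega\) is \(L\)-invariant, contains \(W\), and meets every hypersurface of \(X\).
\end{proposition}

\begin{proof}
The Lie algebra \(\LieL\) of \(L\) acts on \(X\) by \(\Gamma\)-invariant vector fields.
Their pullbacks to \(\wt M\) descend to the compact manifold \(M\), so are complete.
Hence the universal cover of \(L\) acts on \(\wt M\), and \(\delta\) is equivariant.
The orbits in \(\wt O_b\) are open and \(\wt O_b\) is connected, so there is only one.
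Thus \(\wt O_b\to O_b\) is a covering map, and it is bijective by Lemma~\ref{lemma:fibers}.
So \(\delta^{-1}W\to W\) is bijective.

Two distinct points with the same image would have disjoint neighborhoods with a common image, and that image would meet \(W\).
So \(\delta\) is injective.
Finally, \(\Omega\) contains an ample rational curve, and such a curve has positive intersection with every hypersurface.
\end{proof}

We identify \(\wt M\) with \(\Omega\) and \(\pi\) with \(\Gamma\), which is discrete in \(L\).
Write \(L=T\times U\), with \(T\) an algebraic torus and \(U\) unipotent.
Write \(T=T_c\times T_+\), with \(T_c\) compact and \(T_+\) a real vector group.
The projection of \(\Gamma\) to the real vector group \(T_+\times U\) is injective with discrete image.
Let \(N\cong\R^r\) be the real span of that image.
Then \(\Gamma\) is cocompact in \(T_c\times N\), so this group acts properly on \(\Omega\), with compact quotient.
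In particular,
\begin{equation}\label{equation:free}
N\text{ acts freely on }\Omega.
\end{equation}

\section{Proof of the main theorem}\label{section:main}

If \(r=0\) then \(\Omega\) is compact, so \(\Omega=X\).
The other cases follow from the next three lemmas.

\subsection{Rank one}

Suppose that \(r=1\).
Write a generator of \(\Gamma\) as \(\gamma=\gamma_c\gamma_+\gamma_u\) in \(T_c\times T_+\times U\).
Embed \(X\) equivariantly in a projective space.
There \(\gamma_+\) is diagonalizable with positive eigenvalues, so each \(x\in X\) has limits
\[
x_\pm=\lim_{t\to\pm\infty}\gamma_+^tx
\]
in the fixed locus \(F\) of \(\gamma_+\).

\begin{lemma}\label{lemma:cyclic}
The set \(X\setminus\Omega\) contains \(F\), and is the union of two disjoint \(L\)-invariant algebraic subsets \(\Lambda_\pm\).
For \(x\in\Omega\), the points \(\gamma^kx\) accumulate only in \(\Lambda_\pm\) as \(k\to\pm\infty\).
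Moreover,
\begin{equation}\label{equation:cells}
\Lambda_+=\{x\mid x_-\in\Lambda_+\},\qquad
\Lambda_-=\{x\mid x_+\in\Lambda_-\}.
\end{equation}
\end{lemma}

\begin{proof}
Choose a continuous function \(h\colon\Omega\to\R\) with \(h\circ\gamma=h+1\).
It is proper, because \(\Gamma\backslash\Omega\) is compact.
Since \(W\subset\Omega\), the set \(\Omega\) meets every connected open subset of \(X\) in a connected set.
So at each point of \(X\setminus\Omega\), the function \(h\) tends either to \(+\infty\) or to \(-\infty\), and the sign is locally constant.
This splits \(X\setminus\Omega\) into disjoint closed sets \(\Lambda_\pm\) with the stated accumulation property.
They are \(L\)-invariant because \(L\) is connected.

Take \(x\in F\).
The closure of an orbit of a \(1\)-parameter unipotent group adds at most one point.
So \(\gamma_u^kx\) has the same limit \(y\) as \(k\to+\infty\) and as \(k\to-\infty\).
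The points \(\gamma^kx\) therefore accumulate in \(T_cy\) in both directions.
This orbit cannot meet both \(\Lambda_+\) and \(\Lambda_-\), so \(x\notin\Omega\).

For any \(x\), the distance from \(\gamma^kx\) to \(\gamma^kx_+\) tends to zero as \(k\to+\infty\).
To see this, split a vector representing \(x\) into eigenvectors of \(\gamma_+\), and note that the powers of \(\gamma_c\gamma_u\) and of its inverse grow at most polynomially.
Each of \(\Lambda_\pm\) is invariant, and \(x_+\) lies in one of them.
So if \(x\in\Omega\) then \(x_+\in\Lambda_+\), and likewise \(x_-\in\Lambda_-\).
If instead \(x\) lies in one of \(\Lambda_\pm\), then both \(x_+\) and \(x_-\) lie in that same set.
This proves \eqref{equation:cells}.
Each component of \(F\) lies in \(\Lambda_+\) or in \(\Lambda_-\), so \eqref{equation:cells} shows that these sets are constructible.
Being closed, they are algebraic.
\end{proof}

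\subsection{Higher rank}

\begin{lemma}\label{lemma:higher}
Suppose that \(r\ge2\).
Then \(d=2\) and \(\wt Y_b=O_b\) for very general \(b\).
Either \(r=2\) and \(L\) is a \(2\)-dimensional torus in which \(\Gamma\) is cocompact, or \(r=4\) and \(L=U\).
\end{lemma}

\begin{proof}
Take \(b\) very general.
By Lemma~\ref{lemma:fibers}, \(b_1(Y_b)\ge2\).
If \(Y_b\) were an elliptic curve, or birationally ruled over one, then \(\pi_1(Y_b)\to\pi\) would be an isomorphism, against Corollary~\ref{corollary:elliptic}.
By Lemma~\ref{lemma:forms}, \(Y_b\) is therefore a surface of Kodaira dimension \(0\).

The vector fields of \(\LieL\) descend to \(Y_b\), and the wedge of some two of them is a nonzero section of the anticanonical bundle.
A power of the canonical bundle also has a nonzero section, so this wedge vanishes nowhere.
Hence \(\wt Y_b=O_b\).

Let \(t=\dim T\).
An effective action of a torus is generically free, and every algebraic subgroup of \(T\times U\) is a product of subgroups of the factors.
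So \(O_b\cong T\times\C^{2-t}\).
The group \(\Gamma\) acts on this as a cocompact discrete group of translations, so \(r=4-t\).
If \(t=2\), then \(U\) acts trivially on very general orbits, so \(L=T\).
If \(t=0\), then \(L=U\).

Suppose that \(t=1\).
Then \(N\) has dimension \(3\), so meets \(U\) nontrivially.
By \eqref{equation:free}, some \(Z\) in the Lie algebra of \(U\) has no zeroes on \(\Omega\).
The orbits of \(U\) have dimension at most \(1\), so every other element of its Lie algebra is a multiple of \(Z\) by a holomorphic function on \(\Omega\).
That function is constant, by Lemma~\ref{lemma:functions}.
So \(U\cong\C\), and \(L\) acts simply transitively on \(O_b\).
The projection \(L\to U\) gives a holomorphic function on \(\wt Y_b=O_b\), equivariant for the nonzero morphism \(\Gamma\to U\).
This contradicts Proposition~\ref{proposition:periods}.
\end{proof}

When \(r=2\), the torus \(L\) acts on \(\Omega\) properly with compact quotient, because its lattice \(\Gamma\) does.
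This is case~(\ref{item:toric}) of the theorem.
It remains to describe case~(\ref{item:Blanchard}).

\begin{lemma}\label{lemma:Blanchard}
If \(r=4\), then \(M\) is the total space of a smooth family of \(2\)-dimensional complex tori.
If also \(P\) is maximal, then \(X=\PP^3\), and \(\Omega\) and \(\Gamma\) are as in case (4) of Corollary~\ref{corollary:projective}.
\end{lemma}

\begin{proof}
The orbits of the vector group \(L\) have complex dimension at most \(2\), and \(N\cong\R^4\) acts freely on \(\Omega\).
So every \(L\)-orbit in \(\Omega\) is a copy of \(\C^2\) on which \(N\) acts simply transitively.
Hence \(Q=N\backslash\Omega\) is a compact complex manifold, and \(M\to Q\) is a holomorphic submersion whose fibers are tori.
The \(L\)-invariant rational functions descend to \(Q\), so \(Q\) is Moishezon.

Let \(\LieL_x\subset\LieL\) be the stabilizer of \(x\in\Omega\).
The \(\LieL_x\) for general \(x\) span \(\LieL\).
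Otherwise a nonzero linear function on \(\LieL\cong L\) would vanish on all of them.
It would give an equivariant holomorphic function on each very general \(O_b=\wt Y_b\), against Proposition~\ref{proposition:periods}.
In particular, since \(L\) acts effectively, the map \(x\mapsto\LieL_x\) is not constant.

The spaces \(\LieL/\LieL_x\) form a holomorphic vector bundle \(\mathcal E\) of rank \(2\) on \(Q\).
The group \(N\) trivializes it as a real vector bundle.
So its Euler class \(c_2\) and its Pontryagin class \(c_1^2-2c_2\) vanish, and \(c_1(\mathcal E)^2=0\).
But \(\det\mathcal E\) is the pullback of the Pl\"ucker bundle under \(x\mapsto\LieL_x\).
Pulling back further to a projective modification of \(Q\), we see that the image of this map is a curve.
Hence for general \(x\), the nonzero space \(\LieL_x\) vanishes on a hypersurface \(H_x\subset X\): the closure of the component through \(x\) of a fiber of the rational map \(x\mapsto\LieL_x\).

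Suppose that \(P\) is maximal, so that \(H_x\) is ample.
By Wahl's theorem \cite{Wahl}, a projective manifold with a nonzero vector field vanishing on an ample divisor is a projective space.
So \(X=\PP^n\), and \(\LieL\) consists of nilpotent matrices.
The zero set of such a matrix is its projectivized kernel, so \(H_x\) is a hyperplane.
These hyperplanes form an irreducible \(1\)-parameter family with just one member through a general point.
They are therefore the hyperplanes containing some \(\PP V\), where \(V\subset\C^{n+1}\) has codimension \(2\).

Since the \(\LieL_x\) span, \(\LieL\) kills \(V\).
Since \(L\) is commutative, it preserves every \(H_x\).
So \(\LieL\subset\Hom(\C^{n+1}/V,V)\), and \(L\) acts by translations on each affine space \(H\setminus\PP V\cong\C^{n-1}\), for \(H\) in the pencil.
The set \(\Omega\) misses the fixed locus \(\PP V\) and meets every such \(H\).
The quotient \(N\backslash(\Omega\cap H)\) is then a nonempty compact open subset of \(\C^{n-3}\).
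So \(n=3\) and \(\Omega=\PP^3\setminus\PP V\).
By \eqref{equation:free}, the nonzero elements of \(N\subset\Hom(\C^2,\C^2)\) are invertible.
\end{proof}

Theorem~\ref{theorem:main} follows from Propositions~\ref{proposition:abelian} and~\ref{proposition:injective} and Lemmas~\ref{lemma:cyclic}, \ref{lemma:higher} and~\ref{lemma:Blanchard}.

\section{Projective spaces and the quadric threefold}\label{section:corollaries}

\begin{proof}[Proof of Corollary~\ref{corollary:projective}]
Each listed manifold is a compact quotient of the complement of an algebraic set of codimension at least \(2\), so it has a flat projective connection and contains lines.
Its algebraic dimension is at least \(n-2\) by \eqref{equation:a}.
For the converse, only the Hopf and toric types need discussion.

In the Hopf case, let \(V_1,\dots,V_m\) be the eigenspaces of \(\gamma_+\), in order of increasing eigenvalue.
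By Lemma~\ref{lemma:cyclic}, each \(\PP V_j\) lies in \(\Lambda_+\) or in \(\Lambda_-\).
Let \(V_\pm\) be the corresponding sums.
If \(i<j\), with \(\PP V_i\subset\Lambda_+\) and \(\PP V_j\subset\Lambda_-\), then \eqref{equation:cells} puts a general point of \(\PP(V_i\oplus V_j)\) in both \(\Lambda_+\) and \(\Lambda_-\), which is impossible.
So the eigenvalues on \(V_+\) are the larger ones, and \eqref{equation:cells} gives \(\Lambda_\pm=\PP V_\pm\).
Neither contains a hyperplane, so \(\dim V_\pm\ge2\).

In the toric case, choose coordinates in which \(T\) lies in the diagonal torus \(\mathbb T\subset\mathrm{PGL}_{n+1}\).
The vector fields of \(\mathbb T\) descend to the compact manifold \(\Gamma\backslash\Omega\), so \(\mathbb T\) preserves \(\Omega\).
The complement of \(\Omega\) is thus a union of coordinate subspaces, none of which is a hyperplane.
Suppose that \(n=3\).
The open \(\mathbb T\)-orbits of the four coordinate planes lie in \(\Omega\).
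Each is a single \(T\)-orbit, since \(T\) acts with finite stabilizers.
They give four fixed points of a nontrivial action of \(\mathbb T/T\cong\C^*\) on the compact Riemann surface \(T\backslash\Omega\).
This is impossible, so \(n\ge4\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:conformal}]
Apply Theorem~\ref{theorem:main} to the quadric
\[
Q^3=\{x_1y_1+x_2y_2+z^2=0\}.
\]
The Blanchard type does not occur, since \(P\) is maximal.

In the toric case, we can take \(T\) to be the diagonal maximal torus of \(\mathrm{SO}_5\).
By Lemma~\ref{lemma:functions}, the function \(x_1y_1/x_2y_2\) generates the function field of the compact Riemann surface \(T\backslash\Omega\), so it has only one zero there.
But the hypersurfaces \(x_1=0\) and \(y_1=0\) both meet \(\Omega\), so their dense \(T\)-orbits lie in \(\Omega\) and give two distinct zeroes.
So this case does not occur either.

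In the Hopf case, consider the parabolic subgroup of those \(g\) for which \(\gamma_+^tg\gamma_+^{-t}\) converges as \(t\to-\infty\).
For such \(g\), the points \((gx)_-\) and \(x_-\) lie in the same component of \(F\).
So by \eqref{equation:cells} this subgroup preserves \(\Lambda_+\).
In the same way, the opposite parabolic subgroup preserves \(\Lambda_-\).
Both contain a maximal torus through \(\gamma_+\).
Its four fixed points lie in \(F\), hence in \(\Lambda_+\cup\Lambda_-\).
The only nonempty closed subsets of \(Q^3\) which are invariant under a Borel subgroup and contain no hypersurface are a point and a line.
These contain one and two of the four fixed points respectively.
So \(\Lambda_+\) and \(\Lambda_-\) are both lines.
\end{proof}

\section{Examples}\label{section:examples}

\subsection{The types in the main theorem}

For the Hopf type on \(\PP^n\), let \(\gamma\) be multiplication by \(2\) on \(V_+\) and the identity on \(V_-\).
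On \(Q^3\), let \(\gamma\) double \(x_1,x_2\), halve \(y_1,y_2\) and fix \(z\).
For the Blanchard type \cite{Blanchard}, take a lattice in the quaternions, written as complex \(2\times2\) matrices.

For the toric type with \(n\ge4\), take a complete simplicial fan in \(\R^{n-2}\) with \(n+1\) rays, such as the fan of \(\PP^{n-2}\) blown up at two points.
Choose nonzero integer vectors on the rays, with sum zero.
They define a morphism \((\C^*)^{n+1}\to(\C^*)^{n-2}\) whose kernel contains the scalars.
In the quotient construction of toric varieties \cite{Cox}, the identity component of this kernel acts properly, with compact quotient, on the complement in \(\C^{n+1}\) of a union of coordinate subspaces of codimension at least \(2\).
Dividing by the scalars gives \(\Omega\) and \(T\).

\subsection{The bound is sharp}

Let \(n=2k-1\) with \(k\ge2\), and view \(\PP^n\) as the projectivized space of \(2\times k\) matrices.
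The map \([A]\mapsto[AA^*]\) is a continuous \(\mathrm{SL}_2(\C)\)-equivariant map onto the projectivized cone of positive semidefinite Hermitian \(2\times2\) matrices.
The target is hyperbolic \(3\)-space together with its sphere at infinity.
A Schottky group \(\Gamma\) of rank at least \(2\) acts freely, properly and cocompactly on the complement of its limit set in this closed ball.
It therefore acts in the same way on the preimage \(\Omega\subset\PP^n\).
The fiber over a point of the sphere is a linear \(\PP^{k-1}\), so \(\Omega\) contains lines.
The group \(\Gamma\) is Zariski dense in \(\mathrm{PSL}_2(\C)\), whose general orbit has dimension \(3\).
By \eqref{equation:a}, \(a(\Gamma\backslash\Omega)=n-3\), while the holonomy group \(\Gamma\) is free and nonabelian.
If the limit set has Hausdorff dimension less than \(1\), then the complement of \(\Omega\) has real codimension greater than \(3\), so \(\Omega\) is simply connected and \(\Gamma\) is the fundamental group.

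\section{Relation to the literature}

The closest earlier result is Kato's \cite{Kato2010,Kato2011}.
It gives the case \(n=3\) of Corollary~\ref{corollary:projective}, under the assumption that the manifold is the quotient of a large domain.
He calls the two nontrivial types L-Hopf and Blanchard manifolds.
We do not use his theorem.
L\'arusson \cite{Larusson} studied quotients of large domains with small complement in \(\PP^n\), and computed the function fields of the known threefold examples.
Kato \cite{Kato2017} developed a theory of Kleinian groups in odd dimensions.
Miebach and Oeljeklaus \cite{MO} studied Schottky quotients of flag varieties and found some with positive algebraic dimension; our last example is of their kind.
All of these works begin with a domain and a group acting on it.

Biswas and McKay \cite{BM} showed that a Cartan geometry can be studied along a rational curve by developing the curve into the model and deforming it there.
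We use that method in Lemmas~\ref{lemma:curve} and~\ref{lemma:loops}, and we use their flatness results in Lemma~\ref{lemma:flat}.
Their global theorem assumes that the rational curves move in compact families, as they do on K\"ahler manifolds.
In our setting that assumption leaves only case~(\ref{item:model}) of Theorem~\ref{theorem:main}.

Several other ingredients have known sources.
The estimate in Lemma~\ref{lemma:functions} goes back to Hartshorne \cite{Hartshorne}.
Koll\'ar \cite{KollarNbhd} studied Lefschetz properties of translates, as in Lemma~\ref{lemma:loops}, and their relation to the extension of meromorphic functions.
Lemma~\ref{lemma:forms} is a variant of a classical result on algebraic reductions \cite[\S12]{Ueno}.
Fujiki \cite{Fujiki} used the fibers of the algebraic reduction to study the topology of self-dual \(4\)-manifolds whose twistor spaces have positive algebraic dimension.
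The manifolds of toric type are close relatives of those built by L\'opez de Medrano, Verjovsky, Meersseman and Bosio; see \cite{Bosio}.

\end{document}
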